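# A short proof of the connectedness of small minimal clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nardulli and Pratelli proved that a minimal $m$-cluster of small volume in a compact Finsler manifold has at most $m$ components, each with diameter controlled by its own volume, and that it is connected if the manifold is Riemannian. We derive both theorems from one elementary estimate on the isoperimetric profile. The proof uses only basic facts about sets of finite perimeter.

## 1. Setting and results

Let $(M,j_F,\mu)$ be a compact $C^2$ Finsler manifold of dimension $N\ge2$ in the sense of [NP]. (The case $N=1$ is treated in a final remark.) The norms need not be reversible or strictly convex. Put $\alpha=(N-1)/N$ and $|E|=\mu(E)$.

We use only the following description of $M$. There are $r_0>0$, $\Lambda\ge1$ and, for each $p\in M$, a volume-preserving chart $\varphi_p:B_{r_0}\to M$ with $\varphi_p(0)=p$, in which the perimeter is
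$$P(E;A)=\int_{A\cap\partial^*E}h_p(x,\nu_E)\,d\mathcal H^{N-1}.$$
Here $h_p(x,\cdot)$ is the dual Finsler norm, and for $|\nu|=1$,
$$\Lambda^{-1}\le h_p(x,\nu)\le\Lambda,\qquad |h_p(x,\nu)-h_p(y,\nu)|\le |x-y|/r_0. \tag{1}$$
To obtain these charts, start from a finite atlas. Where $\mu$ has density $g$, replace the coordinate $x_1$ by $\int_0^{x_1}g(s,x_2,\dots,x_N)\,ds$. In the new coordinates the norm, and hence its dual, is locally Lipschitz in $x$. Then translate and take $r_0$ small.

A *cluster* $\mathcal E=(E_1,\dots,E_m)$ consists of disjoint, possibly empty, sets of finite perimeter, called chambers. Write $U$ for their union, $E_0=M\setminus U$, and
$$\operatorname{vol}\mathcal E=(|E_1|,\dots,|E_m|),\qquad P(\mathcal E)=\frac12\Big(P(U)+\sum_{j=1}^mP(E_j)\Big)\ge P(U).$$
For $v\in\mathbb R^m$ let $|v|=\sum|v_j|$. The *profile* is
$$I(v)=\min\{P(\mathcal E):\operatorname{vol}\mathcal E=v\}.$$
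The minimum exists by compactness and lower semicontinuity, and clusters attaining it are *minimal*.

The *components* of $\mathcal E$ are those of $U$, so a representative of $U$ must be chosen. We allow any set $X$ with $U^{(1)}\subset X\subset\overline{U^{(1)}}$, where $U^{(1)}$ is the set of points of density one. Diameters refer to the metric $d(p,q)$ given by the larger of the two Finsler distances between $p$ and $q$.

**Theorem A.** *There are $\bar\varepsilon,K>0$, depending only on $M$ and $m$, such that every minimal $m$-cluster with $|U|<\bar\varepsilon$ has at most $m$ components. Each component $Y$ satisfies $\operatorname{diam}Y\le K|Y\cap U|^{1/N}$.*

**Theorem B.** *If $M$ is Riemannian, every minimal $m$-cluster with $|U|$ below a threshold depending only on $M$ and $m$ is connected. More generally, there is $\delta=\delta(N,m,\Lambda)>0$ such that the same holds whenever*
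$$h_q(0,\nu)\le(1+\delta)h_p(0,\nu),\qquad h_p(0,-\nu)\le2h_p(0,\nu)\qquad\text{for all }p,q,\nu. \tag{2}$$

In the Riemannian case, composing the charts with uniformly bounded linear maps of determinant one gives $h_p(0,\nu)=|\nu|$. So (2) holds, and we may take $\Lambda=2$ after decreasing $r_0$. In the same way, (2) covers the "almost Riemannian" manifolds of [NP] and the reversible fixed-norm manifolds.

### Previous work

For the case $m=1$ see, among others, [MJ, FM]. Theorem A, and Theorem B for Riemannian and almost Riemannian manifolds, are the main results of Nardulli and Pratelli [NP]. Their proof uses:

- the existence, uniform boundedness, connectedness and stability of minimal clusters in normed spaces;
- two nested iterations on annuli;
- the volume-adjustment theorem of [PS];
- a blow-up followed by a boundary-flattening construction.

Carazzato and Pratelli [CP] show that connectedness can fail in general Finsler manifolds. They also report that it has been proved for all fixed-norm manifolds, in a work they cite as [FPP]. I have not seen that work, and I claim no priority for the fixed-norm cases covered by (2). For homogeneous Riemannian manifolds see [MN].

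### What is new

The contribution is the proof, which needs none of the four ingredients above. It rests on Proposition 4, which says:

> Changing $v_j$ by at most $\min(w,v_j)$ changes the profile by $o(w^\alpha)$, unless $v_j$ is comparable to $w$.

So at each scale we may ignore the volume constraints belonging to other scales. Theorem A follows by choosing a scale with more pieces than constraints and dilating the pieces. Theorem B follows by choosing a scale with no constraint and overlapping two components.

The proof uses only Lipschitz dependence of $h_p$ on $x$, where [NP] uses two derivatives. The auxiliary Theorem 2.1 of [NP], which also applies to clusters of large volume, is neither used nor reproved.

Several devices are borrowed. Dilating pieces along a linear relation between their volumes comes from [NP]. Merging a chamber into a neighbour is the move behind infiltration lemmas [Le]. Adding or removing balls is the usual route to Hölder continuity of profiles [FN, Re]. Lemma 1 and the differential inequality in Section 4 are variants of Almgren's nucleation and truncation arguments [Ma, Chapter 29]. Sliding one component into another is classical.

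## 2. Elementary tools

Constants $C,c>0$ depend only on $N,m,\Lambda$. All clusters and volume vectors below have total volume smaller than a threshold depending on $M$ and $m$. A *ball* is a set $B(p,r)=\varphi_p(B_r)$ with $r\le r_0/2$. It has volume $\omega_Nr^N$, and by (1),
$$\{d(p,\cdot)<r/\Lambda\}\subset B(p,r)\subset\{d(p,\cdot)<\Lambda r\}. \tag{3}$$
We use the standard formulas for reduced boundaries of unions, intersections and differences [Ma, Theorem 16.3]. When a surface measure is restricted to a set $G$, as in $P(F;G)$, we mean $G^{(1)}$.

**Cutting.** For disjoint sets $A,A'$ of finite perimeter put
$$\kappa(A,A')=P(A)+P(A')-P(A\cup A')=\int_{\partial^*A\cap\partial^*A'}\big(h(x,\nu_A)+h(x,-\nu_A)\big)\,d\mathcal H^{N-1}.$$
This is nonnegative and additive in each argument. For $A\subset U$ write $\kappa(A)=\kappa(A,U\setminus A)$. Additivity gives $\sum_j\kappa(E_j\cap A,E_j\setminus A)\le\kappa(A)$, and hence
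$$P(\mathcal E\cap A)+P(\mathcal E\setminus A)\le P(\mathcal E)+\kappa(A). \tag{4}$$

**Repainting.** We may erase a cluster inside a ball $B$ of radius $r$ and replace it there by $m$ concentric shells, of any volumes with sum at most $|B|$. The new boundary in $\overline B$ lies on $m+1$ spheres. So the new perimeter is at most $P(\mathcal E)-P(\mathcal E;B)+Cr^{N-1}$. In particular,
$$I(v)\le C|v|^\alpha,\qquad\text{and}\qquad P(\mathcal E;B(p,r))\le Cr^{N-1}\ \text{ if $\mathcal E$ is minimal}. \tag{5}$$

**Overlaying.** Let $\mathcal F,\mathcal G$ be clusters with unions $F,G$. Assume they are in *general position*, meaning that $\mathcal H^{N-1}(\partial^*F_i\cap\partial^*G_j)=0$ for all $i,j$. By Fubini's theorem this holds for almost every translate of $\mathcal F$ in a chart. Then
$$\begin{aligned}P(F\cup G)&=P(F)+P(G)-P(F;G)-P(G;F),\\ P(G_j\setminus F)&=P(G_j)-P(G_j;F)+P(F^c;G_j).\end{aligned}$$
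Let $\mathcal F\triangleright\mathcal G$ be the cluster with chambers $F_j\cup(G_j\setminus F)$. Summing these identities and using subadditivity of the perimeter measure gives
$$P(\mathcal F\triangleright\mathcal G)\le P(\mathcal F)+P(\mathcal G)-P(G;F)+\tfrac12\big(P(F^c;G)-P(F;G)\big). \tag{6}$$

**Lemma 1 (almost full balls).** *Let $|S|>0$ and $P(S)\le b|S|^\alpha$. For $0<t\le cr_0^N$ there is a ball $B$ of volume $t$ with*
$$|B\setminus S|\le Cb\,(t/|S|)^{1/N}\,|B|.$$

*Proof.* Let $\omega_Nr^N=t$, and take a maximal $r/\Lambda$-separated set $\{p_i\}\subset M$. By (3) and a volume count, the balls $B^i=B(p_i,r)$ cover $M$ with overlap at most $C$. The Poincaré inequality gives
$$|B^i\cap S|\,\frac{|B^i\setminus S|}{|B^i|}\le Cr\,P(S;B^i).$$
Summing over $i$ yields $|S|\min_i\big(|B^i\setminus S|/|B^i|\big)\le CrP(S)$. ∎

In particular, if $b\le C$ and $t\le c|S|$ is small, some ball of volume $2t$ contains at least volume $t$ of $S$.

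## 3. The cost of changing the volumes

**Lemma 2.** *A minimal cluster satisfies $P(E_j)\le C|E_j|^\alpha$ for $0\le j\le m$.*

*Proof.* Put $v_j=|E_j|$ and relabel the chambers so that $v_0\ge v_1\ge\dots\ge v_m$. By (5), $P(E_0)\le\Lambda^2P(U)\le Cv_0^\alpha$. We show by induction on $j\ge1$ that
$$P(E_l)\le Cv_j^\alpha\qquad\text{for all }l\ge j.$$
For $j=1$ this follows from (5).

Let $j\ge2$, $S=E_j\cup\dots\cup E_m$ and $t=|S|\le mv_j$. We may assume $t>0$. By the induction hypothesis and Lemma 1, there is $c$ with the following property: if $t\le cv_{j-1}$, then each $E_i$ with $0\le i<j$ fills at least half of some ball $B^i$ of volume $2t$. If $t>cv_{j-1}$, the claim for $j$ follows from the claim for $j-1$. So we may assume these balls exist.

Fix $i<j$. Give all of $S$ to $E_i$, and then restore every volume by repainting $B^i$. The second step costs at most $Ct^\alpha$. By minimality, the first step saves at most $Ct^\alpha$.

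For $i\ge1$ the first step saves at least $\frac12\kappa(S,E_i)$. Hence
$$\kappa(S)=\sum_{1\le i<j}\kappa(S,E_i)\le Ct^\alpha.$$
For $i=0$ it saves at least $P(\mathcal E\cap S)-\kappa(S)$, by (4). Therefore $P(E_l)\le2P(\mathcal E\cap S)\le Ct^\alpha$ for all $l\ge j$. ∎

**Lemma 3.** *For small $v,v'\in[0,\infty)^m$ we have $|I(v')-I(v)|\le C|v'-v|^\alpha$.*

*Proof.* It suffices to change one volume $v_j$ of a minimal cluster by $\pm t$ at cost at most $Ct^\alpha$.

To increase $v_j$ by $t$, repaint a ball of volume $2t$ that is at least half filled by $E_0$. To decrease it by $t\le cv_j$, repaint such a ball at least half filled by $E_j$. These balls exist by Lemmas 1 and 2.

To decrease it by $t>cv_j$, first delete $E_j$. By (4) and Lemma 2 this costs at most $\kappa(E_j)\le CP(E_j)\le Ct^\alpha$. Then increase the $j$-th volume from $0$ to $v_j-t\le Ct$ by the first case. ∎

**Proposition 4.** *For every $\sigma>0$ there are $\eta=\eta(\sigma,N,m,\Lambda)\in(0,1)$ and $\varepsilon_\sigma=\varepsilon_\sigma(M,m)>0$ with the following property. Let $0<w\le|v|\le\varepsilon_\sigma$, and let $a\in\mathbb R^m$ satisfy*
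$$|a_j|\le\min(w,v_j)\ \text{ for all }j,\qquad a_j=0\ \text{ whenever }\ \eta w<v_j<w/\eta .$$
*Then $|I(v+a)-I(v)|\le\sigma w^\alpha$.*

*Proof.* We claim that if $t\in\mathbb R$ and $0<\tau:=|t|/v_j\le1/36$, then
$$I(v+te_j)\le I(v)+C|t|^\alpha\big(\tau^{1/(2N)}+|v|/r_0^N\big)^\alpha. \tag{7}$$
Granting this, take $\eta\le1/72$ and change one coordinate at a time. If $v_j\le\eta w$, use Lemma 3. If $v_j\ge w/\eta$, use (7) in both directions, with $\tau\le2\eta$. The total change is at most $Cw^\alpha(\eta^{1/(2N)}+|v|/r_0^N)^\alpha$, which proves the proposition.

To prove (7) we inflate or deflate a ball almost filled by $E_j$. Let $\mathcal E$ be minimal with volume $v$. Lemmas 1 and 2 give a ball $B=B(p,R)$ with
$$|B|=\sqrt\tau\,v_j=|t|/\sqrt\tau,\qquad |B\setminus E_j|\le C\tau^{1/(2N)}|B|.$$
Work in the chart $\varphi_p$ and let $D=B_{r_0/2}$. Since $v$ is small, $|B|\le|D|/2$. Choose a smooth function $\psi$ with compact support in $(0,|D|)$ such that $0\le\psi\le1$, $\psi(|B|)=1$, and
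$$|\psi'|\le3/|B|\ \text{ on }(0,|B|),\qquad|\psi'|\le3/|D|\ \text{ on }(|B|,|D|).$$
Writing $s=\omega_N|x|^N$, define
$$\Phi(x)=\lambda x,\qquad\lambda=\big(1+t\psi(s)/s\big)^{1/N},\qquad k(x)=\frac{3|t|}{\max(s,|B|)}\le\frac12 .$$
Both $|t\psi'(s)|$ and $|t\psi(s)/s|$ are at most $k$. The map $\Phi$ sends the centred ball of volume $s$ onto the one of volume $s+t\psi(s)$. It is therefore a diffeomorphism with Jacobian $1+t\psi'(s)$, and it extends by the identity outside $D$.

*Volumes.* We have $|\Phi(E_i)|-|E_i|=t\int_{E_i\cap D}\psi'(s)\,dx$ and $\int_B\psi'(s)\,dx=1$. Hence
$$|\operatorname{vol}\Phi(\mathcal E)-v-te_j|\le|t|\Big(6\frac{|B\setminus E_j|}{|B|}+3\frac{|v|}{|D|}\Big)\le C|t|\big(\tau^{1/(2N)}+|v|/r_0^N\big).$$

*Perimeter.* The symmetric matrix $\nabla\Phi$ has tangential eigenvalues $\lambda$ and radial eigenvalue $(1+t\psi')\lambda^{1-N}$. Thus
$$|\nabla\Phi-\mathrm{Id}|+|\Phi(x)-x|/r_0\le Ck.$$
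Applying $\Phi$ replaces the perimeter integrand $h_p(x,\nu)$ by $h_p(\Phi(x),(\operatorname{cof}\nabla\Phi)\nu)$; see [Ma, Proposition 17.1]. By (1) and convexity in $\nu$, the two integrands differ by at most $Ck$. Using (5) on dyadic annuli, we obtain
$$P(\Phi(\mathcal E))-P(\mathcal E)\le C\int_Dk\,dP(\mathcal E;\cdot)\le C|t|\sum_{i\ge0}\frac{(2^iR)^{N-1}}{(2^iR)^N}\le\frac{C|t|}R\le C|t|^\alpha\tau^{1/(2N)}.$$
Correcting the volume error by Lemma 3 gives (7). ∎

## 4. Proof of Theorem A

**Lemma 5.** *If a cluster $\mathcal F$ lies in a ball of radius $r$, then*
$$I(u+\operatorname{vol}\mathcal F)\le I(u)+(1+o(1))P(\mathcal F),$$
*uniformly as $r+|u|\to0$.*

*Proof.* We may assume $u\ne0$. Let $\mathcal G$ be minimal with volume $u$. In the chart of the given ball, translate $\mathcal F$ by a uniformly random vector $y$ with $|y|<|u|^{1/(2N)}$. By (1), $P(\mathcal F+y)=(1+o(1))P(\mathcal F)$.

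Each point lands in $G$ with probability at most $\theta=|u|^{1/2}/\omega_N$. By Markov's inequality there is a translate in general position with
$$|(F+y)\cap G|\le3\theta|F|,\qquad\mathcal H^{N-1}\big((\partial^*F+y)\cap G\big)\le3\theta\,\mathcal H^{N-1}(\partial^*F).$$
By (6), the cluster $(\mathcal F+y)\triangleright\mathcal G$ has perimeter at most $I(u)+(1+o(1))P(\mathcal F)$. By Lemma 3 and the isoperimetric inequality, restoring the lost volume costs at most $C(\theta|F|)^\alpha\le C\theta^\alpha P(\mathcal F)$. ∎

Call a set $A\subset U$ of finite perimeter and positive volume an *$\varepsilon$-drop* if it lies in a ball of radius $\varepsilon$ and $\kappa(A)\le\varepsilon|A|^\alpha$.

**Proposition 6.** *There is $\varepsilon=\varepsilon(M,m)\in(0,r_0/2)$ such that no minimal cluster with $|U|\le\varepsilon$ contains $m+1$ disjoint $\varepsilon$-drops.*

*Proof.* Otherwise there is a sequence of counterexamples with $\varepsilon\to0$. We omit the sequence index, and write $v$ for the volume and $A_1,\dots,A_{m+1}$ for the drops.

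*Choice of scale.* Pass to a subsequence along which the set of nonempty chambers is fixed, and all ratios among the numbers $|A_\ell|$ and the nonzero $v_j$ converge in $[0,\infty]$. Call two of these quantities equivalent if their ratio has a finite positive limit.

Since there are more drops than chambers, some equivalence class consists of drops $\ell\in L$ and chambers $j\in J$ with $\#L>\#J$. All sums below run over $\ell\in L$. Put
$$\mathcal A_\ell=\mathcal E\cap A_\ell,\qquad u_\ell=\operatorname{vol}\mathcal A_\ell,\qquad u=v-\sum u_\ell,\qquad w=\sum|A_\ell|.$$
As $\#L>\#J$, there are numbers $\lambda_\ell$ with $\max|\lambda_\ell|=1$ such that $a=\sum\lambda_\ell u_\ell$ has $a_j=0$ for all $j\in J$. For every $j$ we have $|a_j|\le\sum(u_\ell)_j\le\min(w,v_j)$. For $j\notin J$ the ratio $v_j/w$ tends to $0$ or $\infty$. Proposition 4 therefore gives
$$I(v\pm a)=I(v)+o(w^\alpha). \tag{8}$$

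*Dilation.* Cutting off the drops one at a time by (4), we get
$$I(u)+\sum P(\mathcal A_\ell)\le I(v)+o(w^\alpha). \tag{9}$$
In particular $\sum P(\mathcal A_\ell)=O(w^\alpha)$, by Lemma 3.

Dilate each $\mathcal A_\ell$, in the chart of its ball, so that its volume is multiplied by $1\pm\lambda_\ell\in[0,2]$. By (1), its perimeter is multiplied by $(1+o(1))(1\pm\lambda_\ell)^\alpha$. Since $v\pm a=u+\sum(1\pm\lambda_\ell)u_\ell$, repeated use of Lemma 5 gives
$$I(v\pm a)\le I(u)+\sum(1\pm\lambda_\ell)^\alpha P(\mathcal A_\ell)+o(w^\alpha).$$
Adding these two inequalities and using (8) and (9), we find
$$\sum\big[2-(1+\lambda_\ell)^\alpha-(1-\lambda_\ell)^\alpha\big]P(\mathcal A_\ell)\le o(w^\alpha).$$
Every bracket is nonnegative by concavity, and one equals $2-2^\alpha>0$. But $P(\mathcal A_\ell)\ge c|A_\ell|^\alpha$, and $|A_\ell|/w$ has a positive limit for each $\ell\in L$. This is a contradiction. ∎

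**Proof of Theorem A.** Fix $\varepsilon$ as in Proposition 6. Assume $|U|\le\varepsilon$ and $3N\Lambda|U|^{1/N}\le\varepsilon^2$.

Let $Y$ be a nonempty, relatively open and closed subset of $X$, and put $S=Y\cap U^{(1)}$. Then $S$ has finite perimeter and
$$\kappa(S)=0. \tag{10}$$
Indeed, near each point of $X$ the set $S$ either is empty or coincides with $U^{(1)}$. So $S$ has density $0$ or $1$ wherever $U$ does, and it has finite perimeter by Federer's criterion [Fe, 4.5.11]. At a point of $\partial^*S\cap\partial^*(U\setminus S)$, the densities of $U$ and $S$ would be $1$ and $\frac12$. So there is no such point.

Put $\rho=3N\Lambda|S|^{1/N}/\varepsilon\le\varepsilon$. We claim that *for every $p\in Y$, the set $S\cap B(p,\rho)$ contains an $\varepsilon$-drop.*

Let $A_r=S\cap B(p,r)$ and $f(r)=|A_r|$, which is positive for $r>0$. By (10) and the coarea formula, for almost every $r$,
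$$\kappa(A_r)=\kappa(A_r,S\setminus A_r)\le2\Lambda f'(r).$$
If no $A_r$ with $r<\rho$ were a drop, then $2\Lambda f'\ge\varepsilon f^\alpha$ almost everywhere on $(0,\rho)$. Integration would give
$$f(\rho)^{1/N}\ge\frac{\varepsilon\rho}{2N\Lambda}>|S|^{1/N},$$
which is impossible. This proves the claim.

By the claim and Proposition 6, $X$ cannot be split into $m+1$ nonempty relatively open and closed sets. So $X$ has at most $m$ components, and each is relatively open and closed.

Suppose a component $Y$ has diameter greater than $2m\Lambda\rho$. By connectedness it contains points $p_0,\dots,p_m$ with $d(p_0,p_i)=2i\Lambda\rho$. The balls $B(p_i,\rho)$ are disjoint by (3), and each contains a drop. This contradicts Proposition 6. Hence the theorem holds with $K=6mN\Lambda^2/\varepsilon$. ∎

## 5. Proof of Theorem B

By the isoperimetric inequality, fix $\sigma=\sigma(N,\Lambda)>0$ such that $P(W)\ge32\sigma|W|^\alpha$ for every set $W$ contained in a ball. Let $\eta$ be given by Proposition 4.

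Assume (2), and let $\mathcal E$ be a disconnected minimal cluster of volume $v$. Below, $o(1)$ refers to $|v|\to0$. Let $F=Y\cap U^{(1)}$, where the component $Y$ is chosen so that $V=|F|$ is least. Put
$$G=U\setminus F,\qquad\mathcal F=\mathcal E\cap F,\qquad\mathcal G=\mathcal E\setminus F.$$
By (4) and (10),
$$P(\mathcal F)+P(\mathcal G)\le I(v).$$
Lemma 3 then gives $P(\mathcal F)\le CV^\alpha$. Since $|G|\ge|v|/2\ge V$, (5) gives $P(G)\le C|G|^\alpha$. By Lemma 1 there are balls $B(p,r)$ and $B(q,r)$, of the same volume $2w_0=cV$, that are at least three quarters filled by $F$ and by $G$ respectively.

*Choice of scale.* As $w$ runs through $w_0,\eta^2w_0,\dots,\eta^{2m}w_0$, the $m+1$ intervals $(\eta w,w/\eta)$ are disjoint. Fix $w$ among these values so that its interval contains none of $v_1,\dots,v_m$. Then $w\ge cV$.

*Overlap.* By Theorem A, $F\subset B(p,o(1))$. So for $|y|<|v|^{1/(2N)}$ we may define the cluster
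$$\mathcal F_y=\varphi_q\big(\varphi_p^{-1}(\mathcal F)+y\big),$$
with union $F_y$. It has the same volume as $\mathcal F$, and by (1) and (2),
$$P(\mathcal F_y)\le P(\mathcal F)+C(\delta+o(1))V^\alpha.$$
The function $y\mapsto|F_y\cap G|$ is continuous and is at least $w_0$ at $y=0$. Its mean value is at most $V|v|^{1/2}/\omega_N=o(w)$. It therefore takes values in $(w/2,w)$ on a nonempty open set. Choose $y$ in this set with $\mathcal F_y$ and $\mathcal G$ in general position.

Let $W=F_y\cap G$. Then
$$P(W)=P(F_y;G)+P(G;F_y),\qquad P(W^c)=P(F_y^c;G)+P(G^c;F_y).$$
Since $W\subset B(q,o(1))$, conditions (1) and (2) give $P(W^c)\le\frac52P(W)$ for small $|v|$. Average (6) over the two overlays $\mathcal F_y\triangleright\mathcal G$ and $\mathcal G\triangleright\mathcal F_y$. One of them, call it $\mathcal E'$, satisfies
$$\begin{aligned}P(\mathcal E')&\le P(\mathcal F_y)+P(\mathcal G)-\tfrac14\big(3P(W)-P(W^c)\big)\\ &\le P(\mathcal F_y)+P(\mathcal G)-\tfrac18P(W)\\&\le I(v)+C(\delta+o(1))V^\alpha-2\sigma w^\alpha .\end{aligned}$$

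In $\mathcal E'$, chamber $j$ has lost volume at most $\min(w,v_j)$. By the choice of $w$, Proposition 4 applies and gives $P(\mathcal E')\ge I(v)-\sigma w^\alpha$. Hence
$$\sigma w^\alpha\le C(\delta+o(1))V^\alpha .$$
Since $w\ge cV$, this is impossible if $\delta$ is small in terms of $N,m,\Lambda$ and $|v|$ is small in terms of $M$ and $m$. ∎

**Remark ($N=1$).** On a circle, a minimal cluster consists of a bounded number of arcs. Suppose a chamber has two arcs. Shrink one to a point and lengthen the other by the same amount, sliding what lies between them. This saves a fixed amount of perimeter, while moving the other endpoints costs $o(1)$. So each chamber of a small minimal cluster is a single arc, which gives Theorem A. In the Riemannian case the perimeter counts endpoints, so the arcs must be consecutive and the cluster is connected.
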